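\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\tF}{\mathrm{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
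\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Weak commutativity and finiteness in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson and Kochloukova proved that Sidki's weak commutativity construction $\X$ preserves finite presentability but not type $\FP_3$. We determine exactly what happens in dimension three: $\X(G)$ is of type $\tF_3$ (resp.\ $\FP_3$) if and only if $G$ is of that type and the complement of the Bieri--Neumann--Strebel invariant $\Sigma^1(G)$ contains no pair of antipodal points. We also compute Sidki's abelian kernel $W(F)$ for every free group $F$ of finite rank.
\end{abstract}

\maketitle

\section*{Introduction}

Sidki's weak commutativity construction \cite{Sid} starts from a group $G$ and a copy $\ov G$ of it, and produces the group
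$$\X(G)=\langle G,\ov G\mid [g,\ov g]=1\ \text{ for all } g\in G\rangle .$$
Bridson and Kochloukova \cite{BK} showed that $\X(G)$ is finitely presented, or of type $\FP_2$, exactly when $G$ is. They also showed that $\X(F)$ is not of type $\FP_3$ when $F$ is a non-abelian free group. We shall identify the obstruction behind this example and prove that it is the only one.

A group is of type $\tF_n$ if it has a classifying space with finite $n$-skeleton, and of type $\FP_n$ if the trivial module $\Z$ has a free resolution that is finitely generated in degrees $\le n$. Type $\tF_3$ is equivalent to $\FP_3$ together with finite presentability. A \emph{character} of a finitely generated group $G$ is a non-zero homomorphism $\chi:G\to\R$. It belongs to the invariant $\Sigma^1(G)$ of \cite{BNS} if the vertices with $\chi\ge0$ span a connected subgraph of the Cayley graph. This does not depend on the finite generating set.

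\begin{thmA}\label{thmA}
$\X(G)$ is of type $\tF_3$ (resp.\ $\FP_3$) if and only if $G$ is of type $\tF_3$ (resp.\ $\FP_3$) and, for every character $\chi$ of $G$, at least one of $\chi$ and $-\chi$ lies in $\Sigma^1(G)$.
\end{thmA}

For a non-abelian free group $\Sigma^1$ is empty, so Theorem B of \cite{BK} is a special case. In the other direction, the condition on characters holds for all finitely presented groups without non-abelian free subgroups \cite[Thm.~C]{BNS}. For these groups the main theorem of \cite{BK} therefore holds one dimension higher.

\begin{corA}
If $G$ has no non-abelian free subgroup, then $\X(G)$ is of type $\tF_3$ if and only if $G$ is of type $\tF_3$.
\end{corA}

The closest earlier results are as follows. Kochloukova and Sidki \cite{KS} proved that $\X$ preserves the class of soluble groups of type $\FP_\infty$. In \cite{BK2}, Bridson and Kochloukova treated perfect groups. They also showed that if a finitely presented group $G$ maps onto a non-abelian free group, then a subgroup of finite index in $\X(G)$ has infinite-dimensional $H_3(-,\mathbb Q)$. Kochloukova \cite{Ko} calculated $\Sigma^1(\X(G))$, obtained partial information on $\Sigma^2(\X(G))$, and determined when the commutator subgroup of $\X(G)$ is of type $\FP_n$.

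These papers exploit two commuting normal subgroups $D,L<\X(G)$ and their abelian intersection $W=W(G)$. The quotient $\X(G)/W$ is a normal subgroup of $G\times G\times G$ with abelian quotient, so its finiteness properties are governed by the theory of Bieri and Renz \cite{BR}. When $W$ is finitely generated, as it is if $G$ is $\FP_2$ and $G'/G''$ is finitely generated \cite{KS}, Theorem \ref{thmA} reduces to that theory. In general $W$ is not finitely generated, even when $\X(G)$ is of type $\tF_3$ (Remarks \ref{r:last}), and finiteness properties need not pass in either direction across such a kernel. We overcome this with a criterion that applies to any pair of commuting normal subgroups. Here $\Sigma^2$ is the homological invariant of \cite{BR}, recalled in Section \ref{s:comm}.

\begin{thmA}\label{thmC}
Let $X$ be a group of type $\FP_2$ with normal subgroups $D$ and $L$ such that $[D,L]=1$, $L$ is finitely generated, $A=X/DL$ is abelian, and $X/D$ and $X/L$ are of type $\FP_3$. Suppose that for every character $\chi$ of $A$, at least one of $\chi$ and $-\chi$ lies in both $\Sigma^1(X/L)$ and $\Sigma^2(X/D)$. Then $X$ is of type $\FP_3$.
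\end{thmA}

The main step is to show that $D$ acts trivially on the module of $2$-cycles of $X$, modulo a finitely generated submodule. This turns the problem into one about the homology of $D$ as a module over the Noetherian ring $\Z A$. The induction on Euclidean distance used in this step is modelled on the work of Bieri and Strebel on metabelian groups \cite{BS}.

For the necessity in Theorem \ref{thmA} we need to know that $W(F_2)=1$. It is no harder to treat all ranks.

\begin{thmA}\label{thmD}
Let $F$ be free with basis $a_1,\dots,a_m$, let $A=F/F'$, and let $(\Lambda^*,d)$ be the Koszul complex over $\Z A$ on $a_1-1,\dots,a_m-1$. Then $W(F)\cong\ker(d:\Lambda^2\to\Lambda^1)$. In particular $W(F)=1$ if $m\le2$, while for $m\ge3$ the group $\X(F)$ has infinite cohomological dimension. For every $m$, the group $\X(F)$ is torsion-free and linear over $\mathbb C$.
\end{thmA}

This answers \cite[Question 5.3]{BK}. A resolution of that question is announced in \cite{BK}, including the fact that $W(F)$ is not finitely generated for $m\ge3$, and we claim no priority for that fact or for the case $m=2$. For the analogous construction for Lie algebras, see Mendon\c{c}a \cite{Men}.

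Section \ref{s:str} recalls the structure of $\X(G)$ and proves Theorem \ref{thmD}. Section \ref{s:nec} establishes the obstruction in Theorem \ref{thmA}. Sections \ref{s:comm} and \ref{s:act} study commuting normal subgroups, and Section \ref{s:end} completes the proofs of Theorems \ref{thmC} and \ref{thmA}. Modules are left modules, $[x,y]=xyx^{-1}y^{-1}$, and homology has integer coefficients unless stated otherwise.

\section{The structure of $\X(G)$ and $\X(F)$}\label{s:str}

The following facts are due to Sidki \cite{Sid}; see also \cite[\S\S1--2]{BK}. Let $D$ be the kernel of $\X(G)\to G\times\ov G$, and let $L$ be the kernel of the retraction $\X(G)\to G$ with $\ov g\mapsto g$. Then $[D,L]=1$ and $\X(G)/DL=G/G'$. The identity $[g,\ov h]=[\ov g,h]$ holds for all $g,h\in G$. The homomorphism
$$\rho:\X(G)\to G\times G\times G,\qquad \rho(g)=(g,g,1),\quad \rho(\ov g)=(1,g,g),$$
has kernel $W(G)=D\cap L$ and image
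$$Q_G=\{(g_1,g_2,g_3)\mid g_1g_2^{-1}g_3\in G'\}.$$
From \cite[Thms.~A and C, Prop.~2.3]{BK} we take two further facts. If $G$ is finitely presented (resp.\ $\FP_2$), then so is $\X(G)$. If $G$ is finitely generated, then so is $L$.

\begin{proof}[Proof of Theorem \ref{thmD}]
Here $\Lambda^*$ is the exterior algebra over $\Z A$ on $e_1,\dots,e_m$, and $de_i=a_i-1$. Since $[a_i,\ov a_i]=1$ and $[a_j,\ov a_i]=[a_i,\ov a_j]^{-1}$, the group $D$ is the normal closure of the elements $c_{ij}=[a_i,\ov a_j]$ with $i<j$. As $DL$ acts trivially on $H_1(D)$, these elements generate $H_1(D)$ as a $\Z A$-module.

To see that they form a basis, we use a variant of the Magnus representation. Let $\nabla:F\to\Lambda^1$ be the derivation with $\nabla a_i=e_i$, so that $\nabla(gh)=\nabla g+g\nabla h$. Writing $g$ also for its image in $A$, define homomorphisms from $F$ and $\ov F$ to $\mathrm{GL}_3(\Lambda^*)$ by
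\begin{equation}\label{e:mat}
g\mapsto\begin{pmatrix}g&\nabla g&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\ov g\mapsto\begin{pmatrix}1&0&0\\0&1&g^{-1}\nabla g\\0&0&g^{-1}\end{pmatrix}.
\end{equation}
The commutator $[g,\ov h]$ goes to the elementary matrix with $(1,3)$-entry $\nabla g\wedge\nabla h$. This entry vanishes when $g=h$, so we have a representation of $\X(F)$. Conjugation by either matrix in \eqref{e:mat} multiplies the $(1,3)$-entry of such an elementary matrix by $g$. We thus obtain a $\Z A$-linear map $H_1(D)\to\Lambda^2$ sending the generators $c_{ij}$ to the basis elements $e_i\wedge e_j$. It is therefore an isomorphism.

The central extension $1\to W\to D\to F'\to1$ splits because $F'$ is free. Hence $W$ is identified with the kernel of $H_1(D)\to F'/F''$. By Magnus's theorem, $\nabla$ embeds $F'/F''$ in $\Lambda^1$, and
$$\nabla[a_i,a_j]=(a_i-1)e_j-(a_j-1)e_i=d(e_i\wedge e_j).$$
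Thus $W\cong\ker(\Lambda^2\to\Lambda^1)=d\Lambda^3$. This is zero for $m\le2$. For $m\ge3$ it contains a copy of $\Z A$, which is free abelian of infinite rank. Both $W$ and $Q_F$ are torsion-free, so $\X(F)$ is too. Finally, \eqref{e:mat} is faithful on $W=\ker\rho$, and $\Lambda^*$ is free of finite rank over $\Z A$, which embeds in $\mathbb C$. Since $F\times F\times F$ is linear, so is $\X(F)$.
\end{proof}

\section{Antipodal characters obstruct $\FP_3$}\label{s:nec}

We use octahedral $2$-cycles of the kind familiar from Stallings' example \cite{St}. The point is that they can be taken to come from a free group of rank $2$, and so they lift from $Q_G$ to $\X(G)$.

\begin{prop}\label{p:nec}
Let $G$ be finitely generated and let $\chi$ be a character with $\chi,-\chi\notin\Sigma^1(G)$. Then neither $\X(G)$ nor $Q_G$ is of type $\FP_3$.
\end{prop}

\begin{proof}
Fix a finite generating set and rescale $\chi$ so that $\chi(t)=1$ for some generator or inverse generator $t$. The subgraphs $C_\pm$ of the Cayley graph spanned by $\{\pm\chi\ge0\}$ are both disconnected.

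If $\chi(g)\ge0$, rearrange a word for $g$ in order of decreasing $\chi$. This gives a path in $C_+$ from $1$ to an element of $G'g$. So $G'$ permutes the components of $C_+$ transitively, and likewise those of $C_-$. The stabilisers of the components containing $1$ are thus two proper subgroups of $G'$, and we may choose $a\in G'$ outside their union. Let $f_\pm:G\to\{0,1\}$ be the indicator function of the component of $a$ in $C_\pm$.

Let $EG$ be a contractible free $G$-complex whose $1$-skeleton is the Cayley graph. On $(EG)^3$ consider the cellular $3$-coboundary
$$\omega=\delta f_+\times\delta f_-\times\delta f_+ .$$
The character $\eta=(\chi,-\chi,\chi)$ of $G^3$ vanishes on $Q_G$. Since $\delta f_\pm$ vanishes on the edges of $C_\pm$, the cochain $\omega$ is supported on cubes (products of three edges) that have a vertex with $\eta<0$.

Let $F$ be the free group on symbols $t,a$, with its obvious map to $G$, and let $T$ be its Cayley tree. An equivariant cellular map $T\to EG$ extending $F\to G$ induces a chain map $\iota:C_*(T^3)\to C_*((EG)^3)$. Let $\lambda_\pm\subset T$ be the line formed by the edge $e$ from $1$ to $a$ and the rays $(t^{\pm n})_{n\ge0}$ and $(at^{\pm n})_{n\ge0}$. The pull-back of $\delta f_\pm$ to $\lambda_\pm$ is $1$ on $e$ and $0$ on all other edges.

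On the vertices of $\lambda_+\times\lambda_-\times\lambda_+\cong\R^3$, the function $\eta$ is non-negative and proper. For $n\ge0$, let $\Omega_n$ be the sum of the coherently oriented cubes of this space that have a vertex with $\eta\le n$. Then $\langle\omega,\iota\Omega_n\rangle=\pm1$, and $n\le\eta\le n+3$ on $\partial\Omega_n$.

Let $Y\subset T^3$ be spanned by the vertices $(g_1,g_2,g_3)$ for which $g_1g_2^{-1}g_3$ has $t$-exponent in $[0,3]$ and $a$-exponent in $[-1,2]$. The group $Q_F$ acts freely on $Y$ with finitely many orbits of cells. Put $\gamma_n=(t^{-n},1,1)$. Then $z_n=\gamma_n\partial\Omega_n$ is a $2$-cycle in $Y$.

Suppose that $P_*\to\Z$ is a free resolution over $\X(G)$, finitely generated in degrees $\le3$. By Theorem \ref{thmD}, the map $Q_F\to Q_G$ factors as $Q_F\cong\X(F)\to\X(G)\to Q_G$. So there are equivariant, augmentation-preserving chain maps
$$C_*(Y)\xrightarrow{\ \sigma\ }P_*\xrightarrow{\ \theta\ }C_*((EG)^3)$$
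and a $Q_F$-equivariant homotopy $h$ with $\theta\sigma-\iota=\partial h+h\partial$ on $C_*(Y)$. The chains in $\theta(P_3)+h(C_2(Y))$ involve only finitely many $Q_G$-orbits of cells. Hence there is a constant $N$ such that $|\eta|\le N$ on all cubes occurring in them.

Write $\sigma z_n=\partial p_n$. The chains $\gamma_n\iota\Omega_n$ and $\theta p_n-hz_n$ have the same boundary, so the coboundary $\gamma_n\omega$ takes the value $\pm1$ on both. But every cube in the support of $\gamma_n\omega$ has a vertex with $\eta<-n$. For $n>N$ this is a contradiction. The same argument applies to a resolution over $Q_G$.
\end{proof}

\section{Commuting normal subgroups}\label{s:comm}

\subsection{The invariants of Bieri and Renz}

Let $\Gamma$ be a finitely generated group and $U$ a $\Z\Gamma$-module of type $\FP_n$. A character $\chi$ lies in $\Sigma^n(\Gamma;U)$ if $U$ is of type $\FP_n$ over the monoid ring of $\Gamma_\chi=\{g\mid\chi(g)\ge0\}$. We write $\Sigma^n(\Gamma)$ for $\Sigma^n(\Gamma;\Z)$. For $n=1$ this agrees with the earlier definition, and $\Sigma^0(\Gamma)$ contains all characters. Call an element of $\Z\Gamma$ \emph{$\chi$-positive} if $\chi>0$ on its support. We need the following standard results.

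\begin{enumerate}
\item[(S1)] Take a free resolution of $U$ with finite bases in degrees $\le n$. Then $\chi\in\Sigma^n(\Gamma;U)$ if and only if $\mathrm{id}_U$ lifts to a chain endomorphism whose matrices in degrees $\le n$ have $\chi$-positive entries. (This is the valuation criterion of \cite{BR}, after passing to a power of the endomorphism.)
\item[(S2)] If $\Gamma'\le N\le\Gamma$, then $U$ is of type $\FP_n$ over $\Z N$ if and only if every character vanishing on $N$ lies in $\Sigma^n(\Gamma;U)$ \cite{BR}.
\item[(S3)] Let $Y$ be obtained from a Cayley graph of $\Gamma$ by attaching finitely many orbits of $2$-cells so that $H_1(Y)=0$, and let $Y_c$ be the subcomplex spanned by $\{\chi\ge-c\}$. If $\chi\in\Sigma^2(\Gamma)$, then $H_1(Y_0)\to H_1(Y_c)$ is zero for some $c\ge0$ \cite{BR}.
\item[(S4)] If $\Gamma_0<\Gamma$ has finite index, then $\chi\in\Sigma^n(\Gamma)$ if and only if $\chi|_{\Gamma_0}\in\Sigma^n(\Gamma_0)$ \cite[Thm.~9.3]{MMV}.
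\item[(S5)] If $\Gamma_1,\Gamma_2$ are of type $\FP_{p+q+1}$, $\chi_1\in\Sigma^p(\Gamma_1)$ and $\chi_2\in\Sigma^q(\Gamma_2)$, then $(\chi_1,\chi_2)\in\Sigma^{p+q+1}(\Gamma_1\times\Gamma_2)$. (This is Meinert's inequality; see \cite{BG}.)
\end{enumerate}

Until Theorem \ref{thmC} is proved, $X,D,L,A$ will satisfy its hypotheses. By (S4) we may pass to a subgroup of finite index containing $DL$, and so assume that $A=\Z^k$. Put
$$B=X/D,\qquad H=X/L,\qquad W=D\cap L .$$
Then $W$ is central in $DL$, and $L/W$ and $D/W$ are the kernels of $B\to A$ and $H\to A$ respectively. Conjugation makes $W$ and the homology groups of $D$, $L$, $D/W$ and $L/W$ into $\Z A$-modules. Call a character of $A$ \emph{good} if it lies in both $\Sigma^1(H)$ and $\Sigma^2(B)$. By hypothesis, one of $\pm\chi$ is always good.

\subsection{The homology of $D$ and $L$}

A finitely generated $\Z A$-module $U$ is finitely generated over $\Z A_\chi$ if and only if it is annihilated by $1-\lambda$ for some $\chi$-positive $\lambda$ \cite[Prop.~2.1]{BS}. In that case every set of $\Z A$-generators generates $U$ over $\Z A_\chi$. We call $U$ \emph{tame} if it is finitely generated and these conditions hold for every good $\chi$. Tameness passes to submodules, quotients and extensions. Modules that are finitely generated over $\Z$ are tame. Tensor products are over $\Z$ and carry the diagonal action.

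\begin{lemma}\label{l:tame}
Let $U$ and $U'$ be tame.
\begin{enumerate}
\item $U\otimes U'$ and $\Tor_1^\Z(U,U')$ are finitely generated over $\Z A$.
\item If $U'$ is finitely generated over $\Z$, then $U\otimes U'$ is tame.
\item $U$ is of type $\FP_2$ over $\Z B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both modules are finitely generated over the Noetherian ring $\Z[A\times A]$. A character vanishing on the diagonal has the form $(\chi,-\chi)$. According as $\chi$ or $-\chi$ is good, a $(\chi,-\chi)$-positive element $\lambda\otimes1$ or $1\otimes\lambda$ acts as the identity. Apply (S1) and (S2) with $n=0$.

(2) If $u_1,\dots,u_s$ generate $U$ over $\Z A_\chi$, then the subgroups $u_i\otimes U'$ generate $U\otimes U'$ over $\Z A_\chi$.

(3) Let $A\times B$ act on $U$ through $A$. Resolve $U$ by tensoring a free $\Z A$-resolution of $U$ with a free $\Z B$-resolution of $\Z$, both finitely generated in degrees $\le2$. The characters vanishing on the graph of $B\to A$ have the form $(\chi,-\chi)$. If $\chi$ is good, multiplication by a suitable $\lambda\otimes1$ satisfies (S1). If $-\chi$ is good, then $1\otimes\varphi$ satisfies (S1), where $\varphi$ witnesses $-\chi\in\Sigma^2(B)$. Now apply (S2) to the graph, which is a copy of $B$.
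\end{proof}

Multiplication $W\times D\to D$ is a homomorphism, so it induces a Pontryagin product $W\otimes H_2(D)\to H_3(D)$. We write $W\cdot H_2(D)$ for its image.

\begin{lemma}\label{l:hom}
The modules $W$, $H_1(D)$ and $H_2(L)$ are tame. The modules $H_2(D)$ and $H_3(D)/W\cdot H_2(D)$ are finitely generated over $\Z A$.
\end{lemma}

\begin{proof}
As $B$ and $H$ are of type $\FP_3$ and $\Z A$ is Noetherian, $H_q(L/W)$ and $H_q(D/W)$ are finitely generated for $q\le3$. Let $\chi$ be good. By (S1) for $B$, the module $H_2(L/W)$ is a subquotient of a free $\Z A$-module of finite rank, on which a matrix $\Phi$ with $\chi$-positive entries induces the identity. By the Cayley--Hamilton theorem it is annihilated by $\det(1-\Phi)$, which is $1$ minus a $\chi$-positive element. So $H_2(L/W)$ is tame. In the same way $H_1(D/W)$ is tame.

For $N=L$ and $N=D$ we have Ganea's natural exact sequence \cite{Ga}
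$$W\otimes H_1(N)\to H_2(N)\to H_2(N/W)\to W\to H_1(N)\to H_1(N/W).$$
Take $N=L$. Since $H_1(L)$ is finitely generated over $\Z$, we see that $W$ is tame, and then that $H_2(L)$ is tame, by Lemma \ref{l:tame}(2). Taking $N=D$, we see that $H_1(D)$ is tame, and then that $H_2(D)$ is finitely generated, by Lemma \ref{l:tame}(1).

For the last module, use the Serre spectral sequence of the fibration
$$K(D,1)\to K(D/W,1)\to K(W,2),$$
which is natural for the action of $X$. The homology groups of $K(W,2)$ in degrees $1,2,3,4$ are $0,W,0,\Gamma(W)$, where Whitehead's functor fits into a natural exact sequence $W\otimes W\to\Gamma(W)\to W/2W$ \cite{EM,Wh}. The submodule $E^\infty_{0,3}$ of $H_3(D/W)$ is obtained from $H_3(D)$ by factoring out the images of three differentials. The first, $d^2:W\otimes H_2(D)\to H_3(D)$, is the Pontryagin product up to sign. The other two are defined on subquotients of $E^2_{3,1}=\Tor_1^\Z(W,H_1(D))$ and $E^2_{4,0}=\Gamma(W)$. These are finitely generated by Lemma \ref{l:tame}(1).
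\end{proof}

If $k=0$, then $W$ is a finitely generated abelian group and $X/W=B\times H$, so Theorem \ref{thmC} holds. From now on $k\ge1$. In particular, good characters exist.

\subsection{Generators for $D$ and relations for $L$}

Choose lifts $x_1,\dots,x_k\in X$ of the standard basis of $A$. A \emph{letter} is one of the symbols $x_i^{\pm1}$, and a \emph{word} is a finite string of letters, not necessarily reduced. The image of a word $w$ in $\Z^k$ is written $\un w$. Prefixes and suffixes include the empty word and the whole word.

Fix a finite generating set $\cL$ of $L$. Fix also a finite set $\cD=\cD^{-1}\subset D$ such that $\cD$ contains $\Z A$-generators for $W$, the commutator of any two letters lies in $L\cD$, and $X$ is generated by $\cL$, $\cD$ and the letters.

A word is \emph{$(\chi,c)$-high} if $\chi\ge-c$ on all of its prefixes. Every element of $A_\chi$ is represented by a $(\chi,0)$-high word: list the letters in order of decreasing $\chi$.

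\begin{lemma}\label{l:sort}
A $(\chi,c)$-high word $w$ with $\un w=0$ can be reduced to the empty word, through $(\chi,c)$-high words, by interchanging adjacent letters and deleting subwords $xx^{-1}$.
\end{lemma}

\begin{proof}
Order the letters as $y_1,\dots,y_k,y_k^{-1},\dots,y_1^{-1}$ with $\chi$ non-increasing. Interchanging an adjacent pair that is out of order does not lower $\chi$ on any prefix. The sorted word has the form $uu^{-1}$, and we cancel from the middle.
\end{proof}

\begin{lemma}\label{l:D}
If $\chi$ is good, then $D$ is generated by the elements $vdv^{-1}$ with $d\in\cD$ and $v$ a $(\chi,0)$-high word.
\end{lemma}

\begin{proof}
The subgroup generated by these elements contains $W$, because $W$ is tame. So it suffices to show that they generate $D/W<H$. As $\chi\in\Sigma^1(H)$, each element of $D/W$ is joined to $1$ by a path in $\{\chi\ge0\}$ labelled by letters and elements of $\cD$. It is therefore a product of conjugates of the required kind, followed by a $(\chi,0)$-high word $w$ with $\un w=0$. Apply Lemma \ref{l:sort} to $w$. In $H$, each interchange multiplies the word on the left by a conjugate of the required kind.
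\end{proof}

Write $L=\cF/\cR$ with $\cF$ free on $\cL$. For each letter $x$, choose an endomorphism $\alpha_x$ of $\cF$ lifting the automorphism $l\mapsto xlx^{-1}$. Extend the notation to words by $\alpha_{uv}=\alpha_u\alpha_v$.

\begin{lemma}\label{l:L}
If $\chi$ is good, there are a finite set $\cR_0\subset\cR$ and $c\ge0$ such that the $\Z L$-module $\cR/\cR'$ is generated by the sets $\alpha_v(\cR_0)$ with $v$ a $(\chi,c)$-high word.
\end{lemma}

\begin{proof}
A \emph{mixed word} is a string of letters and elements of $\cL^{\pm1}$. For $l\in\cL^{\pm1}$ let $\alpha_l$ be conjugation by $l$ in $\cF$. This defines $\alpha_u$ for every mixed word $u$. If $v$ is the word formed by the letters of $u$, then $\alpha_u$ is $\alpha_v$ followed by an inner automorphism.

The group $B$ is generated by $\cL$ and the letters. Choose a finite set $\cS$ of mixed words that are trivial in $B$, closed under inversion and cyclic permutation, such that the corresponding Cayley $2$-complex $Y$ of $B$ has $H_1(Y)=0$. We include in $\cS$ the words
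$$xx^{-1},\qquad ll^{-1},\qquad xlx^{-1}\alpha_x(l)^{-1},\qquad [x,y]\,l_{xy}^{-1}$$
for all letters $x,y$ and all $l\in\cL^{\pm1}$, with suitable $l_{xy}\in\cF$. Take $c$ as in (S3).

Each $s\in\cS$ represents an element of $D$, which centralises $L$. So $\alpha_s(l)l^{-1}\in\cR$ for $l\in\cL$, and we put these elements in $\cR_0$. By Hopf's formula, $\cR/[\cF,\cR]$ contains $H_2(L)$ with finitely generated quotient. We also put in $\cR_0$ lifts of finitely many generators of this quotient and of finitely many $\Z A$-generators of $H_2(L)$.

Let $\cN$ be the normal closure in $\cF$ of $\cR'$ and the sets $\alpha_v(\cR_0)$ in the statement. We must show that $\cN=\cR$. Since $\alpha_v$ acts as $\un v$ on the tame module $H_2(L)$, we have $\cR=\cN[\cF,\cR]$. So it is enough to prove that $\cR/\cN$ is central in $\cF/\cN$.

Let $q:\cF\to\cF/\cN$ be the projection. If $u$ labels a path in $Y_c$ starting at $1$, then $q\alpha_u$ kills $\cR_0$, and hence $q\alpha_u\alpha_s=q\alpha_u$ for all $s\in\cS$. It follows that $q\alpha_u$ depends only on the homotopy class of the path in $Y_c$, relative to its endpoints.

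Let $\cK$ be the kernel of $\cF\to B$, so that $\cK/\cR=W$. The natural map $\cK\to\pi_1(Y_c,1)$ is onto. Indeed, the listed relators allow us to move the symbols from $\cL^{\pm1}$ to the front of a loop, and to perform the moves of Lemma \ref{l:sort}, without leaving $Y_c$. Loops labelled by $\cK$ lie in $Y_0$, so $\pi_1(Y_c,1)$ is perfect by the choice of $c$.

For $g\in\cK$, the map $q\alpha_g$ is $q$ followed by conjugation by $q(g)$. So the conjugation action of $\cK$ on $\cF/\cN$ factors through the perfect group $\pi_1(Y_c,1)$. It also factors through the metabelian group $\cK/\cR'$. It is therefore trivial, and $\cR\subset\cK$.
\end{proof}

\section{The action of $D$ on $2$-cycles}\label{s:act}

Let $P_1\to P_0$ be the chain complex of the Cayley graph of $X$ for the chosen generators. Since $X$ is of type $\FP_2$, this extends to a partial resolution $P=(P_2\to P_1\to P_0)$ of $\Z$ by finitely generated free $\Z X$-modules. Put
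$$\Pi=\ker(P_2\to P_1).$$
To prove Theorem \ref{thmC} we must show that $\Pi$ is finitely generated. In this section we prove the following.

\begin{prop}\label{p:act}
$D$ acts trivially on the quotient of $\Pi$ by some finitely generated $\Z X$-submodule.
\end{prop}

\subsection{An action up to homotopy}

Let $R_1\to R_0$ be the chain complex of the Cayley graph of $(L,\cL)$, regarded as a subgraph of that of $X$. Both $R_0$ and $R_1$ are finitely generated free $\Z L$-modules. Let $E=\{p\in P_2\mid\partial p\in R_1\}$. Then $\Pi\subset E$, and $\partial E$ is the module $\cR/\cR'$ of $1$-cycles in $R_1$.

The inclusion of $R=(E\to R_1\to R_0)$ in $P$ is an isomorphism on homology. As $P_0/R_0$ and $P_1/R_1$ are free over $\Z L$, the acyclic complex $P/R$ is a contractible complex of projective $\Z L$-modules. Hence $R\to P$ is a homotopy equivalence over $\Z L$, and there is a $\Z L$-linear retraction $f:P_2\to E$.

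For $g\in X$, call an additive map $\varphi$ between $\Z L$-modules \emph{$g$-linear} if $\varphi(lp)=(glg^{-1})\varphi(p)$ for all $l\in L$. This depends only on the coset $gD$. For $g$-linear chain maps $\varphi,\psi:R\to P$, write $\varphi\simeq\psi$ if there are $g$-linear maps $h_0:R_0\to P_1$ and $h_1:R_1\to P_2$ such that $\varphi-\psi$ equals $\partial h_0$, $\partial h_1+h_0\partial$ and $h_1\partial$ in degrees $0$, $1$ and $2$ respectively.

\begin{lemma}\label{l:err}
Suppose that $\varphi\simeq\psi$.
\begin{enumerate}
\item If $\varphi$ and $\psi$ map $E$ into $E$, then $(\varphi-\psi)(E)$ lies in a finitely generated $\Z L$-submodule of $E$.
\item If $\varphi=\psi$ in degrees $0$ and $1$, then $(\varphi-\psi)(E)$ lies in a finitely generated $\Z L$-submodule of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the image lies in $fh_1(R_1)$. In (2) we have $\partial h_0=0$, so $h_0=\partial\beta$ for a $g$-linear map $\beta:R_0\to P_2$. Then $h=h_1+\beta\partial$ maps $R_1$ into $\Pi$, and $\varphi-\psi=h\partial$ on $E$.
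\end{proof}

Let $g$ be a letter or an element of $\cD$. In the second case put $\alpha_g=\mathrm{id}$. The endomorphism $\alpha_g$ induces a $g$-linear chain endomorphism of $R_1\to R_0$. Both this map and multiplication by $g$ lift the identity of $\Z$. So there are $g$-linear maps $h_0,h_1$ with $g-\alpha_g=\partial h_0$ on $R_0$ and $g-\alpha_g=\partial h_1+h_0\partial$ on $R_1$. Define
$$\tau_g=\alpha_g\ \text{ on $R_0$ and $R_1$},\qquad \tau_g=g-h_1\partial\ \text{ on }E .$$
Then $\tau_g$ is a chain map $R\to R$, and $\tau_g\simeq g$.

Extend the notation to words by $\tau_{uv}=\tau_u\tau_v$. Then $\tau_w\simeq w$. In particular $\tau_w$ acts on $\Pi$ as multiplication by $w$, and it acts on $\partial E$ as $\alpha_w$. For $d\in\cD$ put $o_d=\tau_d-1$. This chain map vanishes in degrees $0$ and $1$, so it amounts to a $\Z L$-linear map
$$o_d:E\to\Pi .$$
We have $o_d\simeq d-1$, and $o_d=d-1$ on $\Pi$.

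For each pair of letters $x,y$, write $xy=l\,yx\,d$ in $X$ with $l\in L$ and $d\in\cD$. Then $\tau_x\tau_y\simeq l\,\tau_y\tau_x\tau_d$. Also $\tau_x\tau_{x^{-1}}\simeq1$. By Lemma \ref{l:err}(1) there is a finitely generated $\Z L$-submodule $M\subset E$ such that, for all letters $x,y$ and all $e\in E$,
\begin{equation}\label{e:rel}
\tau_x\tau_{x^{-1}}e\in e+M,\qquad \tau_x\tau_ye\in l\,\tau_y\tau_xe+lyx\cdot o_d(e)+M .
\end{equation}
Applying Lemma \ref{l:L} to one good character, we enlarge $M$ so that
\begin{equation}\label{e:gen}
\partial E=\sum_w\partial\tau_wM ,
\end{equation}
where $w$ runs over all words. The module $M$ is now fixed.

\begin{lemma}\label{l:push}
For every character $\chi$ of $A$ there are a letter $t$ with $\chi(t)>0$, an integer $n\ge1$, a finite set $\cV$ of words and a finitely generated $\Z X$-submodule $\Pi'\subset\Pi$ such that one of the following holds.
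\begin{enumerate}
\item[(a)] $\chi(v')<n\chi(t)$ for every prefix $v'$ of a word in $\cV$, and
$$\tau_{t^n}M\subset\Pi'+\sum_{v\in\cV}\tau_vM .$$
\item[(b)] $\chi(v')<n\chi(t)$ for every suffix $v'$ of a word in $\cV$, and for all $d\in\cD$ and $e\in E$,
$$o_d(\tau_{t^n}e)\in\Pi'+\sum_{v\in\cV,\ d'\in\cD}\Z X\cdot o_{d'}(\tau_ve).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose any letter $t$ with $\chi(t)>0$.

Suppose that $-\chi$ is good, and apply Lemma \ref{l:L} to it. The image of the finite set $\cR_0$ lies in the sum of finitely many terms of \eqref{e:gen}. So, after increasing $c$, the module $\partial E$ is the sum of the $\partial\tau_vM$ with $v$ a $(-\chi,c)$-high word. Choose $n$ with $n\chi(t)>c$. Each of the finitely many generators of $\tau_{t^n}M$ is the sum of an element of $\Pi$ and elements of finitely many of these $\tau_vM$. This gives (a).

Suppose that $\chi$ is good, and take $n=1$. By Lemma \ref{l:D}, for $d\in\cD$ we can write $t^{-1}dt=\prod_jv_jd_jv_j^{-1}$ with $d_j\in\cD$ and each $v_j$ a $(\chi,0)$-high word. Hence in $\Z X$
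$$(d-1)t=\sum_j t\,g_jv_j(d_j-1)v_j^{-1},$$
where the $g_j\in D$ are the partial products. Since $D$ centralises $L$, every summand acts $t$-linearly, and
$$o_d\tau_t\simeq\sum_j t\,g_jv_j\cdot o_{d_j}\tau_{v_j^{-1}} .$$
Both sides vanish in degrees $0$ and $1$, so Lemma \ref{l:err}(2) applies. Let $\cV$ consist of the words $v_j^{-1}$ that arise as $d$ varies. Their suffixes have $\chi\le0$, so (b) holds.
\end{proof}

\subsection{Straightening words}

A word is \emph{monotone} if it does not contain both a letter and its inverse. Let $|\cdot|$ be the Euclidean norm on $\R^k$. In this subsection we fix an integer $\ell\ge1$ and a $\Z X$-submodule $\Pi_0\subset\Pi$, both to be specified later. For $r>0$ put
$$E_r=\Pi_0+\sum\{\tau_wM\mid w\text{ monotone},\ |\un w|<r\}.$$
Say that $r$ is \emph{clean} if $o_d(E_r)\subset\Pi_0$ for all $d\in\cD$. Note that $\Pi_0$ is invariant under every $\tau_w$ and every $o_d$. By \eqref{e:rel}, if $r$ is clean, then for words $z_1,z_2$ and letters $x,y$,
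\begin{equation}\label{e:swap}
\tau_{z_1}M+\tau_{z_2}M\subset E_r\quad\Longrightarrow\quad \tau_{z_1xyz_2}M\subset\tau_{z_1yxz_2}M+E_r .
\end{equation}

For $a\in\Z^k$ put $\|a\|^2=\sum_i\max(\ell,|a_i|)^2$, so that $|a|^2\le\|a\|^2\le|a|^2+k\ell^2$. A word $z$ is \emph{$r$-short} if
\begin{itemize}
\item $z=uwv$, where $w$ is monotone and $u,v$ have at most $\ell$ letters in total, and
\item $\|\un s\|<r$ for every subword $s$ of $z$.
\end{itemize}
Subwords of $r$-short words are $r$-short.

It suffices to check the second condition on the subwords containing $w$. Indeed, let $s'$ be the smallest subword containing both $s$ and $w$. Since $w$ is monotone, $|\un s_i|\le\max(\ell,|\un{s}'_i|)$ for each coordinate $i$, and so $\|\un s\|\le\|\un s'\|$. In particular, permuting the letters of $w$ preserves $r$-shortness.

\begin{lemma}\label{l:short}
If $r$ is clean and $z$ is $r$-short, then $\tau_zM\subset E_r$.
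\end{lemma}

\begin{proof}
We use induction on the length of $z$. Write $z=uwv$ as above, with $w$ as long as possible. If $u$ and $v$ are empty, the claim holds by the definition of $E_r$. By the inductive hypothesis and \eqref{e:swap}, we are free to permute the letters of $w$.

Suppose that $v=xv_1$. Since $wx$ is not monotone, we may assume that $w=w_1x^{-1}$. By \eqref{e:rel},
$$\tau_zM\subset\tau_{uw_1v_1}M+\tau_{uw_1}M .$$
The word $uw_1$ is a subword of $z$. Each subword of $uw_1v_1$ containing $w_1$ has the same image in $\Z^k$ as a subword of $z$. So both words are $r$-short, and the inductive hypothesis applies.

If instead $u=u_1x$, we may assume that $w=x^{-1}w_1$. Then $\tau_zM\subset\tau_{u_1w_1v}M+\tau_{u_1}M$, and we conclude in the same way.
\end{proof}

\subsection{Induction on the radius}

\begin{lemma}\label{l:clean}
There is a finitely generated $\Z X$-submodule $\Pi_0\subset\Pi$ for which every $r$ is clean.
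\end{lemma}

\begin{proof}
Identify characters with non-zero vectors in $\R^k$ using the inner product. For given data $(t,n,\cV,\Pi')$, the character enters the conclusion of Lemma \ref{l:push} only through finitely many strict inequalities. By compactness, there are finitely many such data and $\varepsilon>0$ such that each unit vector $\chi$ satisfies (a) or (b) for one of them, with
$$\chi(t)\ge\varepsilon\qquad\text{and}\qquad\chi(v')\le n\chi(t)-\varepsilon$$
for all the relevant prefixes or suffixes $v'$. Let $\ell$ bound the integers $n$ and the lengths of the words in the sets $\cV$. Choose $r_0$ with $\varepsilon r_0>(k+4)\ell^2$. Let $\Pi_0$ be generated by the finitely many modules $\Pi'$, together with the $o_d(\tau_wM)$ for $d\in\cD$ and $w$ monotone with $|\un w|<r_0$. Then $\Pi_0$ is finitely generated and $r_0$ is clean.

The norms of elements of $\Z^k$ form a closed discrete subset of $\R$. So it suffices to prove the following: if $r\ge r_0$ is clean and $w$ is monotone with $|\un w|=r$, then $o_d(\tau_wM)\subset\Pi_0$ for all $d\in\cD$.

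Take the data for $\chi=\un w/r$. The letter $t$ occurs in $w$ exactly $r\chi(t)\ge\varepsilon r\ge n$ times. Let $w_1$ be obtained by deleting $n$ of these occurrences. Proper subwords of rearrangements of $w$ are monotone of norm less than $r$. So by \eqref{e:swap} we may replace $w$ by either $w_1t^n$ or $t^nw_1$.

For each relevant $v'$, the vector $b=\un v'-n\un t$ satisfies $|b|\le2\ell$ and $\chi(b)\le-\varepsilon$. Therefore
$$\|\un w_1+\un v'\|^2\le|\un w+b|^2+k\ell^2\le r^2-2\varepsilon r+(k+4)\ell^2<r^2 .$$
Thus for $v\in\cV$, the word $w_1v$ is $r$-short in case (a), and the word $vw_1$ is $r$-short in case (b). In case (a), Lemma \ref{l:short} gives
$$\tau_{w_1t^n}M\subset\Pi_0+\sum_v\tau_{w_1v}M\subset E_r ,$$
and $o_d$ maps this into $\Pi_0$. In case (b) it gives
$$o_d(\tau_{t^nw_1}M)\subset\Pi_0+\sum_{v,d'}\Z X\cdot o_{d'}(\tau_{vw_1}M)\subset\Pi_0 .$$
This completes the induction.
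\end{proof}

A directed system of modules $(V_i)$ will be called \emph{null} if $\varinjlim V_i=0$. If $U$ is a module of type $\FP_n$ and $(V_i)$ is null, then $(\Ext^p(U,V_i))$ is null for $p\le n$, because a cocycle defined on a finitely generated module eventually vanishes.

\begin{proof}[Proof of Proposition \ref{p:act}]
Take $\Pi_0$ as in Lemma \ref{l:clean} and let $S=\bigcup_rE_r$. This $\Z L$-submodule of $E$ satisfies $o_d(S)\subset\Pi_0$, so it is invariant under $\tau_d$ for $d\in\cD$. It is invariant under $\tau_x$ for each letter $x$ by Lemma \ref{l:short}, since for monotone $w$ the word $xw$ is $r$-short when $r$ is large. Hence $\Pi_1=S\cap\Pi$ is a $\Z X$-submodule. The set $\cD$ acts trivially on $\Pi_1/\Pi_0$. So does its normal closure, which is $D$ by Lemma \ref{l:D}.

It now suffices to show that $V=\Pi/\Pi_1$ is finitely generated. For then $\Pi=\Pi_1+\Pi_2$ with $\Pi_2$ finitely generated, and $\Pi/(\Pi_0+\Pi_2)$ is a quotient of $\Pi_1/\Pi_0$.

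By \eqref{e:gen} we have $E=S+\Pi$. So there is a $\Z L$-linear map $s:E\to E/S\cong V$ extending the projection $\Pi\to V$. It satisfies $s\tau_g=gs$ whenever $g$ is a letter or lies in $\cD$.

Consider the cochain complex of $\Z H$-modules $C^*(V)=\Hom_{\Z L}(P,V)$. We claim that the class of $sf$ in $H^2(C^*(V))$ is $H$-invariant. For $g$ as above we have $g=\tau_g+h_1\partial$ on $E$, and so
$$g^{-1}(sf)g=s+(g^{-1}sfh_1)\partial\quad\text{on }E .$$
Thus $sf$ and its translate have cohomologous restrictions to $R$. The claim follows because $R\to P$ is a homotopy equivalence.

The modules $C^q(V)$ are coinduced, so there is a spectral sequence, natural in $V$,
$$H^p(H,H^q(C^*(V)))\Longrightarrow H^{p+q}(\Hom_{\Z X}(P,V)).$$
For $q\le1$ we have $H^q(C^*(V))=H^q(L,V)$. Let $(V_i)$ be the null system of quotients of $V$ by finitely generated submodules. As $L$ is finitely generated and $H$ is of type $\FP_3$, the systems $H^2(H,H^1(L,V_i))$ and $H^3(H,H^0(L,V_i))$ are null. So for some $i$, both differentials $d_2$ and $d_3$ vanish on the image of the class of $sf$. That image is then represented by a $\Z X$-linear map $P_2\to V_i$. Coboundaries vanish on $\Pi$, so this map restricts to the projection $\Pi\to V_i$ and is onto. Hence $V_i$ is finitely generated, and so is $V$.
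\end{proof}

\section{When $\X(G)$ is of type $\FP_3$}\label{s:end}

It remains to deal with modules on which $D$ acts trivially.

\begin{lemma}\label{l:lin}
If $(V_i)$ is a null system of $\Z B$-modules, then $(H^3(X,V_i))$ is null.
\end{lemma}

\begin{proof}
The $D$-coinvariants of a free $\Z X$-resolution of $\Z$ form a complex of free $\Z B$-modules with homology $H_*(D)$. This gives a spectral sequence
$$\Ext^p_{\Z B}(H_q(D),V_i)\Longrightarrow H^{p+q}(X,V_i).$$
Over $\Z B$, the module $H_0(D)=\Z$ is of type $\FP_3$, and $H_1(D)$ is of type $\FP_2$ by Lemmas \ref{l:hom} and \ref{l:tame}(3). The module $H_2(D)$ is finitely presented over $\Z A$. It is therefore finitely presented over $\Z B$, because the kernel $L/W$ of $B\to A$ is finitely generated. So the terms with $p+q=3$ and $q\le2$ form null systems. It remains to show that, for $\xi\in H^3(X,V_i)$, the $\Z B$-linear evaluation map $\xi_*:H_3(D)\to V_i$ eventually becomes zero.

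Let $z_1,\dots,z_n$ generate $H_2(D)$ over $\Z A$, and let $\mu:L\times D\to X$ be the multiplication homomorphism. Since $D$ acts trivially on $V_i$, we can form the slant products
$$\mu^*\xi/z_j\in H^1(L,V_i).$$
As $L$ is finitely generated, we may increase $i$ so that they all vanish. The restriction of $\mu^*\xi/z_j$ to $H^1(W,V_i)=\Hom(W,V_i)$ is, up to sign, the map $w\mapsto\xi_*(w\cdot z_j)$. Thus $\xi_*$ vanishes on each $W\cdot z_j$, and by equivariance on $W\cdot H_2(D)$. The quotient $H_3(D)/W\cdot H_2(D)$ is finitely generated by Lemma \ref{l:hom}, so a further increase of $i$ kills $\xi_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\Pi_i$ run over the finitely generated submodules of $\Pi$ that contain the one given by Proposition \ref{p:act}. Then the modules $V_i=\Pi/\Pi_i$ form a null system of $\Z B$-modules. Extend $P$ to a free resolution. The maps $P_3\to\Pi\to V_i$ are compatible $3$-cocycles, and by Lemma \ref{l:lin} one of them is a coboundary. This means that the projection $\Pi\to V_i$ extends to a $\Z X$-linear map on $P_2$. So $V_i$ is finitely generated, hence so is $\Pi$, and $X$ is of type $\FP_3$.
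\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $\X(G)$ is of type $\tF_3$ or $\FP_3$, then so is its retract $G$, and the condition on characters holds by Proposition \ref{p:nec}.

Conversely, suppose that $G$ is of type $\FP_3$ and satisfies the condition on characters. By the results recalled in Section \ref{s:str}, $X=\X(G)$ is of type $\FP_2$, its subgroup $L$ is finitely generated, and $[D,L]=1$. The quotients $X/L=G$ and $X/D=G\times G$ are of type $\FP_3$. A character $\chi$ of $X/DL=G/G'$ induces $\chi$ on $X/L$ and $(\chi,\chi)$ on $X/D$. If $\chi\in\Sigma^1(G)$, then $(\chi,\chi)\in\Sigma^2(G\times G)$ by (S5). So Theorem \ref{thmC} applies, and $\X(G)$ is of type $\FP_3$. If $G$ is also finitely presented, then so is $\X(G)$, which is therefore of type $\tF_3$.
\end{proof}

\subsection{Consequences and examples}

\begin{cor}
$\X(G)$ is of type $\FP_3$ if and only if $\X(G)/W(G)$ is.
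\end{cor}

\begin{proof}
If $Q_G$ is of type $\FP_3$, then so is its retract $G$, and Proposition \ref{p:nec} gives the remaining condition of Theorem \ref{thmA}. Conversely, under the conditions of Theorem \ref{thmA}, two applications of (S5) show that $(\chi,-\chi,\chi)\in\Sigma^3(G^3)$ for every character $\chi$. So $Q_G$ is of type $\FP_3$ by (S2).
\end{proof}

\begin{remarks}\label{r:last}
(1) Let $G=\langle a,t\mid ta^pt^{-1}=a^q\rangle$ with $pq\ne0$. If $|p|,|q|\ge2$, this HNN extension is ascending in neither direction, so neither the exponent sum of $t$ nor its negative lies in $\Sigma^1(G)$. Otherwise $G$ is soluble. Hence $\X(G)$ is of type $\tF_3$ if and only if $|p|=1$ or $|q|=1$. None of these groups maps onto a non-abelian free group, so the obstruction in \cite{BK2} does not apply to them.

\smallskip
(2) Let $U=\mathbb F_3[x^{\pm1},(x+1)^{-1},(x-1)^{-1}]$, let $A\cong\Z^3$ be the group of units generated by $x$, $x+1$ and $x-1$, and let $G=U^2\rtimes A$. The module $U^2$ fails to be finitely generated over $\Z A_\chi$ in only four directions, given by the valuations at $0$, $\pm1$ and $\infty$. Any three of these lie in an open half-space, so $G$ is of type $\tF_3$ by \cite{BS,BH}. By Corollary B, $\X(G)$ is of type $\tF_3$.

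Now use the matrices \eqref{e:mat} over the exterior algebra of the $U$-module $U^2$, with $\nabla(u,a)=u$. For $g,h\in U^2$ the commutator $[g,\ov h]$ lies in $W(G)$ and has $(1,3)$-entry $g\wedge h$. So $W(G)$ maps onto $U$, and is not finitely generated.
\end{remarks}

Our methods do not settle the higher dimensions.

\begin{question}
For $n\ge4$, is there a criterion for $\X(G)$ to be of type $\FP_n$ in terms of the invariants $\Sigma^j(G)$ and the module $W(G)$?
\end{question}

\end{document}
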